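\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Loops in the main molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
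We prove that the main molecule in the space of polynomials of degree $d$ is not simply connected for any $d\geq4$. This answers a question of Luo and Park in the negative. The first singular homology group has infinite rank, and independent classes are represented by loops that visit only two hyperbolic components.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $f$ of degree $d\geq2$, write $K_f$ for the set of points with bounded orbit and $J_f$ for its boundary. The components of the interior of $K_f$ are the \emph{bounded Fatou domains}. We call $f$ \emph{geometrically finite} if every critical point in $J_f$ has a finite orbit.

Let $\sP_d$ be the space of monic centered polynomials of degree $d$, and let $\sC_d\subseteq\sP_d$ consist of those with $K_f$ connected. A hyperbolic component is \emph{bounded} if it lies in $\sC_d$. The \emph{main hyperbolic component} $\sH_d$ is the one containing $z^d$. Its members are the polynomials with an attracting fixed point whose immediate basin contains all critical points \cite{Mi2}.

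\begin{definition}
Two bounded hyperbolic components are \emph{adjacent} if their closures meet. The \emph{main molecule} $\sM_d$ is the closure of the union of all bounded hyperbolic components that can be reached from $\sH_d$ by finitely many adjacencies.
\end{definition}

Luo and Park \cite{LP} introduced $\sM_d$ for $d\geq3$ and proved that a postcritically finite polynomial belongs to it exactly when its core entropy vanishes. Their definition also allows relative hyperbolic components, which gives the same set by a theorem of Gao and Zeng \cite[Corollary 1.2]{GZ}.

In degree two the adjacency graph is a tree. In higher degree it has many cycles, but a cycle in this graph need not produce an essential loop in $\sM_d$. Luo and Park asked whether $\sM_d$ is simply connected \cite[Question 1.5]{LP}.\vspace{8pt}

\noindent{\bf Theorem A.}
\emph{For every $d\geq4$, the main molecule $\sM_d$ is not simply connected. The singular homology group $H_1(\sM_d;\Z)$ has infinite rank.}\vspace{8pt}

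This follows from a more precise statement.\vspace{8pt}

\noindent{\bf Theorem B.}
\emph{Let $d\geq4$. For all large $n$ there are a bounded hyperbolic component $\sW_n$, two polynomials $g_{0,n},g_{1,n}\in\partial\sH_d\cap\partial\sW_n$, and a loop
\[\Gamma_n\subseteq\sH_d\cup\{g_{0,n},g_{1,n}\}\cup\sW_n,\]
such that the loops $\Gamma_n$ with $5n+1$ prime are linearly independent in $H_1(\sM_d;\Z)$.}\vspace{8pt}

\noindent{\bf Remark.} (1) The construction needs three critical points. We do not decide the case $d=3$.

(2) The proof works for any compact set between $\sM_d$ and $\sC_d$ whose geometrically finite members satisfy the conclusion of Theorem \ref{thm:GZ}.

(3) The result concerns singular homology. We make no claim about \v Cech cohomology.\vspace{5pt}

Parabolic implosion is a known source of complicated topology in these spaces. The locus $\sC_d$ is cellular \cite{BH,La}, yet Lavaurs \cite{La} showed that $\sC_3$ is not locally connected. See \cite{Wa} for a recent result of this kind. Luo \cite{Lu} showed that $\sH_d$ bumps itself when $d\geq4$. Closest to our method are the results of Komori and Nakane \cite{KN} on stretching rays, and of Hubbard and Schleicher \cite{HS} and Inou and Mukherjee \cite{IM} on multicorns. From them we take the principle that a path can converge to a parabolic parameter only if a certain curve in the \'Ecalle cylinder has an exceptional symmetry.

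That principle is local, whereas a null-homotopy may travel through the whole molecule. In particular, it may deform the attracting fixed point into a Cremer point or through infinitely many satellite bifurcations. The obstruction has to survive all such deformations. We obtain this uniformity with three tools.\vspace{3pt}

$\bullet$ The first is renormalization near a polynomial with a preperiodic critical point of local degree $d-1$, in the manner of \cite{DH2,Mc}. It reduces the local question to one explicit polynomial of degree $d-1$. The remaining critical point affects the limit only through the slope of a spiral.\vspace{3pt}

$\bullet$ The second is the description of geometrically finite maps in $\sM_d$ by Fatou chains \cite{GZ}. It shows that the relevant critical relation cannot degenerate inside the molecule.\vspace{3pt}

$\bullet$ The third is the Denjoy--Carleman--Ahlfors theorem, applied to Poincar\'e functions (compare \cite{DO}). It continues a homoclinic orbit without any control on the closure of the remaining critical orbit.\vspace{3pt}

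Section 2 collects facts on Fatou chains and parabolic implosion, and Section 3 studies the model polynomials. Section 4 sets up the renormalization. Section 5 constructs a thin channel in the dynamical plane. The loops are built in Section 6, and their independence is proved in Section 7.

\section{Fatou chains and parabolic implosion}

For $f\in\sC_d$, let $\phi_f$ be the B\"ottcher coordinate tangent to the identity at infinity, and let $R_f(\theta)$ be the external ray of angle $\theta$. A periodic ray lands at a repelling or parabolic point \cite{Mi1}. In the repelling case the closed ray, parametrized by potential, varies continuously with $f$ and lands at the continuation of that point \cite[Lemma B.1]{GM}. Within $\sC_d$, its preimages under $f$ then vary continuously too.

\subsection{Fatou chains}
We use the terminology of \cite{GZ}. The chains of level $0$ are the closures of the periodic bounded Fatou domains. Let $E$ be a component of the union of the chains of level $m$, let $p$ be its period, and let $E^j$ be the component of $f^{-jp}(E)$ containing $E$. Then $\ov{\bigcup_jE^j}$ is a chain of level $m+1$.

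\begin{theorem}[{\cite[Theorem A]{GZ}}]\label{thm:GZ}
If $f\in\sM_d$ is geometrically finite, then $K_f$ is a Fatou chain of some level and has at most countably many cut points. In particular, $f$ has a bounded Fatou domain.
\end{theorem}

\begin{lemma}\label{lem:rotation}
Let $f\in\sM_d$ be geometrically finite with exactly one cycle of bounded Fatou domains, of period five. If a ray of period five lands on the boundary of a domain in this cycle, then multiplication by $d$ preserves the cyclic order on the orbit of its angle.
\end{lemma}

\begin{proof}
The set $K_f$ is full and locally connected. For a bounded Fatou domain $U$, let $\pi_U:K_f\to\ov U$ be the retraction that collapses each component of $K_f\setminus\ov U$ to its point of attachment \cite{DH1}. If $\pi_U$ is nonconstant on a connected set, then that set contains infinitely many points of $\ov U$. Two points that no $\pi_U$ distinguishes are joined by an arc of cut points. So, by Theorem \ref{thm:GZ}, the maps $\pi_U$ separate the points of $K_f$.

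Let $D_i$, $i\in\Z/5$, be the cycle of domains. Consider the first level at which the chains $E_i\supseteq D_i$ are not pairwise disjoint. Then $E_i=\ov{X_i}$, where $X_i=D_i$ at level $0$ and $X_i$ has the form $\bigcup_jE^j$ otherwise. The sets $X_i$ are connected and pairwise disjoint, and $f(X_i)\subseteq X_{i+1}$.

Consider the following property of a connected set $X$: for every $U$, either $U\subseteq X$ or $\pi_U$ is constant on $X$. It holds for $D_i$. It passes to closures, to increasing unions, and to components of preimages of closed sets. Hence it holds for each $X_i$, and every $\pi_U$ is constant on at least four of the five sets $E_i$.

There is $j\neq0$ with $E_i\cap E_{i+j}\neq\emptyset$ for all $i$. Take $z\in E_i\cap E_{i+j}$ and $z'\in E_{i-j}\cap E_i$. Both $E_i$ and the union of the other four chains are connected and contain $z,z'$. Each $\pi_U$ is constant on one of these two sets, so $z=z'$. Thus the five chains have a common point $\alpha$. The same argument now applies to every $j\ne0$, so any two chains meet only at $\alpha$. It follows that $\alpha$ is a fixed point in $J_f$ and lies in no $X_i$.

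The $X_i$ lie in distinct components of $K_f\setminus\{\alpha\}$. Otherwise an arc $A\subseteq K_f\setminus\{\alpha\}$ joins $E_i$ to some other $E_l$ and meets $E_i$ in a single point $a$. Choose $U$ with $\pi_U(a)\neq\pi_U(\alpha)$. Then $\ov U\subseteq E_i$, and $A\cup E_l$ contains infinitely many points of $\ov U$, which is impossible.

So the $X_i$ lie in five distinct sectors cut out by the rays landing at $\alpha$. Near $\alpha$, the map $f$ permutes these sectors and preserves their cyclic order. The five given rays either all land at $\alpha$ or lie one in each sector. The lemma follows in both cases.
\end{proof}

\subsection{Parabolic implosion}
We give entire maps the topology of locally uniform convergence. Let $F_0(x)=x$, $F_0'(x)=1$ and $F_0''(x)\neq0$. A map $F$ near $F_0$ has two fixed points near $x$. We call $F$ \emph{parabolic} if they coincide. We say that $F$ has an \emph{open gate} if one of them has multiplier $\exp(2\pi i/\tau_F)$ with $\tau_F$ large and $|\arg\tau_F|<\pi/4$.

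\begin{theorem}[Douady, Lavaurs, Shishikura \cite{Do,La,Sh}]\label{thm:implosion}
Let $X$ be a compact subset of the basin of $x$, and let $Y\subseteq\C$ be compact. Every $F$ near $F_0$ that is parabolic or has an open gate has holomorphic maps $\Phi_F$ near $X$ and $\Psi_F$ near $Y$, depending continuously on $F$, with the following properties.
\begin{enumerate}
\item If $F$ is parabolic, then $\Phi_F$ is an attracting Fatou coordinate and $\Psi_F$ is an inverse repelling Fatou coordinate. They extend to the whole basin and to $\C$, respectively.
\item If $F$ has an open gate, $z\in X$ and $w=\Phi_F(z)+m-\tau_F\in Y$, then $F^m(z)=\Psi_F(w)$.
\item If maps $F_j$ with open gates converge to a parabolic map $F$ and $m_j-\tau_{F_j}\to\sigma$, then $F_j^{m_j}\to\Psi_F(\Phi_F+\sigma)$ locally uniformly on the parabolic basin of $F$.
\end{enumerate}
\end{theorem}

\section{Two parabolic models}

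From now on $d\geq4$ and $k=d-1$. Put
\[p_0(z)=z^k+1,\qquad p_1(z)=(k-1)z^k-kz^{k-1}+1,\]
and consider the families $b\,p_i$ with $b\neq0$. In both, $0$ is a critical point with image $b$. The only other critical point is the simple critical point $1$ of $b\,p_1$, which maps to $0$.

A point $x$ is fixed by $b\,p_i$ with multiplier $1$ if and only if $xp_i'(x)=p_i(x)$ and $b=x/p_i(x)$. For $i=1$ the first equation reads
\[(k-1)^2x^k-k(k-2)x^{k-1}-1=0.\]
By Descartes' rule it has at most two real roots, counted with multiplicity. Since $k\geq3$, we may choose a \emph{non-real} root $x_1$. For $i=0$ choose any root $x_0$. In both cases $p_i(x_i)\neq0$, and we put $b_i=x_i/p_i(x_i)$.

\begin{lemma}\label{lem:basin}
Let $D$ be an invariant attracting or parabolic Fatou domain of $b\,p_i$, or of a polynomial-like map of degree $k$ with the same critical multiplicities and relations. Then $D$ is completely invariant and contains all critical points.
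\end{lemma}

\begin{proof}
The domain contains a critical point, hence contains $0$ and $b$, hence all critical values. It is simply connected, so its preimage is connected.
\end{proof}

Thus $x_i$ has only one attracting petal, and the Julia set of $b_ip_i$ is a Jordan curve without critical points. A fixed ray lands at $x_i$. Let $Q_i\in\sP_k$ be an affine conjugate of $b_ip_i$ for which this ray has angle $0$.

For $Q\in\sC_k$ and $|\kappa|=1$ with $\re\kappa>0$, define the \emph{tilted ray}
\[\rho_{Q,\kappa}(s)=\phi_Q^{-1}\big(\exp(k^s\kappa)\big),\qquad s\in\R.\]
It satisfies $Q(\rho(s))=\rho(s+1)$. For $Q=Q_i$ it lands at the parabolic point through the repelling petal. This persists for parabolic $Q$ near $Q_i$, locally uniformly in $\kappa$, because the critical points stay in the basin and a fundamental segment of the ray stays in the petal. For such $Q$ we write
\[\rho_{Q,\kappa}=\Psi_Q\circ\gamma_{Q,\kappa},\qquad\gamma_{Q,\kappa}(s+1)=\gamma_{Q,\kappa}(s)+1.\]
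The curve $\gamma_{Q,\kappa}$ is simple and depends continuously on $(Q,\kappa)$. We use the same symbol for a curve and its image.

The next proof uses reflection as in \cite{HS,IM}, and extends a local conjugacy as in \cite{BE}.

\begin{lemma}\label{lem:line}
For no $\kappa$ is $\gamma_{Q_1,\kappa}$ a horizontal line.
\end{lemma}

\begin{proof}
Write $Q=Q_1$, let $x$ be its parabolic point, and let $\HH=\{\re w>0\}$. The map $e(w)=\phi_Q^{-1}(\exp w)$ is continuous on $\ov\HH$. For small $w\neq0$, the point $e(w)$ lies in the repelling petal. Hence $e=\Psi_Q\circ W$, where $W$ is holomorphic on $\HH$, satisfies $W(kw)=W(w)+1$, and has $W(k^s\kappa)=\gamma_{Q,\kappa}(s)$. Suppose that this curve is a horizontal line, and let $u\mapsto u^*$ be the reflection in it. By Schwarz reflection,
\[W(\kappa^2\ov w)=W(w)^*\qquad\text{on }\HH\cap\kappa^2\HH.\]

If $\kappa\neq1$, then $\kappa^2\HH$ contains $2\pi i$ or $-2\pi i$. So $W$, and with it $e$, extends holomorphically to that point. By periodicity, $e$ extends holomorphically to $0$. The equation $Q(e(w))=e(kw)$ then makes $Q'(x)$ a positive power of $k$, a contradiction.

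If $\kappa=1$, define an antiholomorphic map $\psi$ on $\C\setminus K_Q$ by $\psi(e(w))=e(\ov w)$. It commutes with $Q$. Near $e(iy)$, for small real $y\neq0$, it equals $z\mapsto\Psi_Q(\Psi_Q^{-1}(z)^*)$, so it extends across an arc of $J_Q$. The iterates of this arc cover the Jordan curve $J_Q$ without meeting a critical point. Therefore $\psi$ extends to the complement of a compact subset of the parabolic basin.

On that compact set $Q^m\to x$ uniformly. So, outside any given small disc about $x$, the function
\[z\longmapsto k^{-m}\sum_{Q^m(u)=z}Q^m(\psi(u))\]
is defined and antiholomorphic for large $m$. It agrees with $\psi$ outside $K_Q$. Thus $\psi$ extends to $\C\setminus\{x\}$, and it is already defined near $x$. Since $\psi(z)=\ov z+o(1)$ at infinity, we get $\psi(z)=\ov z$.

So $Q$ and $x$ are real. One critical point maps to the other and not conversely, so both are real. This makes $0,1,x_1$ collinear, contrary to the choice of $x_1$.
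\end{proof}

\begin{proposition}\label{pro:isolated}
Let $\kappa$ range over a compact set. If $Q\neq Q_1$ is parabolic and close enough to $Q_1$, then the curves $\gamma_{Q,\kappa}-\Phi_Q(Z)$, where $Z$ runs over the critical points of $Q$, are not all equal.
\end{proposition}

\begin{proof}
Let $Z_0$ be the critical point of $Q$ that corresponds to $1$, and let $Z_1,\dots,Z_{k-2}$ be those that correspond to $0$. The points $Q^2(Z_0),Q(Z_1),\dots,Q(Z_{k-2})$ lie in a small disc on which $\Phi_Q$ is injective.

Suppose that they coincide. A branched covering between discs with one critical value has one critical point, so $Z_1=\dots=Z_{k-2}=Q(Z_0)$. Then $Q$ is conjugate to some $b\,p_1$ with a fixed point of multiplier $1$. There are finitely many such maps, so $Q=Q_1$.

Hence, if the proposition fails, there are $Q\to Q_1$, $\kappa\to\kappa_0$ and nonzero $\Delta\to0$ with $\gamma_{Q,\kappa}+\Delta=\gamma_{Q,\kappa}$. The groups $\Z\Delta$ accumulate on a real line of translations that preserve $\gamma_{Q_1,\kappa_0}$. This curve is therefore a line. It is invariant under $w\mapsto w+1$, which contradicts Lemma \ref{lem:line}.
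\end{proof}

\section{Renormalization near a Misiurewicz locus}

\subsection{The base polynomial}
Consider a star with center $c_0$ and six edges, at angles
\[\tfrac{3}{62},\quad\tfrac{3}{31},\quad\tfrac{6}{31},\quad\tfrac{12}{31},\quad\tfrac{24}{31},\quad\tfrac{17}{31}.\]
Let the center be fixed with local degree $2$, and map edges to edges by doubling the angle. Give the endpoint $c$ at angle $3/62$ local degree $k$. This is an expanding abstract Hubbard tree of degree $d$, so a postcritically finite $f_*\in\sP_d$ realizes it \cite{Po}. Its edges are internal rays of the immediate basin $V$ of $c_0$. Its core entropy is zero, so $f_*\in\sM_d$ by \cite[Theorem 1.1]{LP}.

The point $\xi=f_*(c)$ is repelling of period five. Its orbit consists of endpoints of the tree, so exactly one ray $R_{f_*}(\theta)$ lands at $\xi$. Doubling reverses the cyclic order of $3/31,12/31,24/31$. Hence
\begin{equation}\label{eq:nonrot}
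\text{multiplication by $d$ does not preserve the cyclic order on the orbit of $\theta$.}
\end{equation}
The $k$ rays landing at $c$ divide the plane into sectors. Let $S$ be the sector containing $V$, and let it run counterclockwise from $R_{f_*}(\eta^+)$ to $R_{f_*}(\eta^-)$.

Suppose that $f\in\sC_d$ and that $R_f(\theta)$ lands at a repelling point $\xi_f$. Let $\mu=(f^5)'(\xi_f)$. Let $L=L_f$ be the entire function with $L(0)=\xi_f$, $L'(0)=1$ and $f^5(L(u))=L(\mu u)$. On $\HH=\{\re w>0\}$ put $e_f(w)=\phi_f^{-1}(\exp(w+2\pi i\theta))$. Using the inverse of $L$ near $0$, set $\beta_f(w)=\mu^jL^{-1}(e_f(d^{-5j}w))$ for large $j$. Then $\beta_f(w)$ is continuous in $(f,w)$, and
\[L\circ\beta_f=e_f,\qquad\beta_f(d^5w)=\mu\,\beta_f(w).\]

For $f_*$, let $z_n\in\partial V$ have internal angle $\frac3{31}-2^{-5n}\frac3{62}$. Then $z_0=c$, $f_*^5(z_{n+1})=z_n$ and $z_n\to\xi$. So $z_n=L(\mu^{-n}\zeta)$ for some $\zeta\in\C$. The preimages of $R_{f_*}(\eta^\pm)$ that land at $z_n$ have angles tending to $\theta$. These angles therefore have the form $\theta+d^{-5n}\epsilon^\pm$ with $\epsilon^\pm\in\R$. Since $J_{f_*}$ is locally connected, $\beta_{f_*}(t+2\pi i\epsilon^\pm)\to\zeta$ as $t\downarrow0$.

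\subsection{A compact locus}
Let $\sN$ be the set of $f\in\sM_d$ such that
\begin{enumerate}
\item[(N1)] $R_f(\theta)$ lands at a repelling point $\xi_f$;
\item[(N2)] $R_f(\eta^+)$ and $R_f(\eta^-)$ land at a common point $c_f$ of local degree exactly $k$;
\item[(N3)] the two curves $t\mapsto\beta_f(t+2\pi i\epsilon^\pm)$ have a common limit $\zeta_f$ as $t\downarrow0$.
\end{enumerate}
We have just seen that $f_*\in\sN$.

\begin{lemma}\label{lem:homoclinic}
On the set of $f\in\sM_d$ satisfying \textup{(N1)} and \textup{(N2)}, each curve in \textup{(N3)} has a finite limit. This limit is not critical for $L_f$ and depends continuously on $f$.
\end{lemma}

\begin{proof}
Along the curve, $L$ tends to $c_f$. So the curve tends either to a point of the discrete set $L^{-1}(c_f)$ or to infinity.

The function $L$ has finite order. By the Denjoy--Carleman--Ahlfors theorem, its set $A$ of finite asymptotic values is finite. Multiplying asymptotic paths by $\mu^{\pm1}$ shows that $f^5(A)=A$, so every point of $A$ is periodic. The point $c_f$ is critical and maps to a repelling cycle, so it is not periodic. Hence the limit is finite.

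Every critical value of $L$ is a strict forward image of a critical point of $f$. If $c_f$ were such an image, all critical points would fall on a repelling cycle. Then $f$ would have no bounded Fatou domain, contrary to Theorem \ref{thm:GZ}. So $L$ is locally invertible at the limit. Continuity follows, since $\beta_f$ and the closed rays $\ov{R_f(\eta^\pm)}$ vary continuously.
\end{proof}

\begin{proposition}\label{pro:compact}
The set $\sN$ is compact. If $f\in\sM_d$ is close enough to $\sN$ and has a critical point of local degree $k$ that maps to $\xi_f$, then $f\in\sN$.
\end{proposition}

\begin{proof}
Let $f_j\in\sN$ converge to $f$, with $c_{f_j}\to c$. Then $c$ has local degree at least $k$, and $f(c)$ is a non-attracting fixed point of $f^5$.

Suppose that $R_f(\theta)$ lands at a parabolic point. Its basin attracts the one remaining critical point. So $f$ is geometrically finite with exactly one cycle of bounded Fatou domains. The period of this cycle equals the period of the ray, which is five. This contradicts Lemma \ref{lem:rotation} and \eqref{eq:nonrot}.

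Thus (N1) holds. By continuity of rays, $f(c)=\xi_f$ and both rays $R_f(\eta^\pm)$ land at $c$. Local degree $d$ is excluded by Theorem \ref{thm:GZ}, so (N2) holds. Lemma \ref{lem:homoclinic} gives (N3).

For the second assertion, (N1) and (N2) follow from continuity of rays. The two limits in (N3) are then preimages of $c_f$ in a disc where $L_f$ is injective, so they agree.
\end{proof}

\subsection{Rescaling}
Let $\sU$ be a small neighborhood of $\sN$ in $\sP_d$. For $f\in\sU$ the multiple critical point splits into $c_1,\dots,c_{k-1}$, and we let $c=c_f$ be their barycenter. The quantities $\xi$, $\mu$, $L$ and the solution $\zeta$ of $L(\zeta)=c$ continue holomorphically to a neighborhood of $\ov\sU$. So does the branch of $\log\mu$ defined on $\sN$ by $\log\beta_f(d^5w)-\log\beta_f(w)$. Put
\[\kappa_f=\log\mu/|\log\mu|,\qquad\mathcal K=\{\kappa_f:f\in\sN\}.\]
The set $\mathcal K$ is a compact subset of the open right half of the unit circle.

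On a disc $|z-c|<\delta$ of uniform size, let $h=L^{-1}\circ f$, using the inverse near $0$. There $f^{5n+1}=L(\mu^nh)$. Write $h'(z)=kA(z)\prod_j(z-c_j)$, where $A$ has no zeros. Choose $\lambda$ with
\[\lambda^{k-1}=A(c)L'(\zeta)\mu^n,\]
and use the coordinate $Z=\lambda(z-c)$. The \emph{return map} $F$ is $f^{5n+1}$ written in this coordinate. Put
\[q(Z)=\lambda L'(\zeta)\big(\mu^nh(z)-\zeta\big).\]
The \emph{model} of $(f,\lambda)$ is the polynomial $Q\in\sP_k$ with the same critical points as $q$ and with $Q(0)=q(0)$.

Fix an open ball $\sB\subseteq\sP_k$ centered at $Z^k$ and containing $\sC_k$. We only consider models in $\ov\sB$. Since $q'=Q'\cdot A(z)/A(c)$, we have the uniform estimates
\begin{equation}\label{eq:estimate}
\begin{aligned}
q(Z)&=Q(Z)+O\big((1+|Z|)^{k+1}/|\lambda|\big)&&\text{if }|Z|<\delta|\lambda|,\\
F(Z)&=q(Z)\big(1+O(q(Z)/\lambda)\big)&&\text{if also }|q(Z)|<\delta|\lambda|.
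\end{aligned}
\end{equation}
In particular, $F-Q\to0$ locally uniformly as $n\to\infty$. Moreover $c_j-c\to0$ and $h(c)\to0$. By Proposition \ref{pro:compact},
\begin{equation}\label{eq:near}
\text{the maps $f\in\sM_d\cap\ov\sU$ with model in $\ov\sB$ tend uniformly to $\sN$ as $n\to\infty$.}
\end{equation}

\begin{lemma}\label{lem:slice}
For large $n$ and each holomorphic choice of $\lambda$ near $f_*$, there is a holomorphic map $\iota_n:\sB\to\sP_d$ such that $\iota_n(Q)$ has model $Q$ and fixes its critical point $c_0$. The maps $\iota_n$ converge uniformly to $f_*$, and $\iota_n(Z^k)$ does not depend on the choice of $\lambda$.
\end{lemma}

\begin{proof}
Let $u_0=f(c_0)-c_0$ and $u_1=h(c)$. For $2\leq j\leq k-1$, let $u_j$ be the $j$-th elementary symmetric function of the differences $c_i-c$. The functions $u_2,\dots,u_{k-1}$ are independent and cut out the surface where the multiple critical point persists. On this surface $u_0,u_1$ are local coordinates, by the transversality of critical relations among polynomials with prescribed critical multiplicities \cite[Theorem 6.1]{LSS}. Thus $u=(u_0,\dots,u_{k-1})$ is a chart at $f_*$.

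The required conditions are $u_0=0$,
\[u_1=\mu^{-n}\Big(\zeta+\frac{Q(0)}{\lambda L'(\zeta)}\Big),\qquad u_j=\lambda^{-j}S_j(Q)\quad(j\geq2),\]
where $S_j(Q)$ is the $j$-th elementary symmetric function of the critical points of $Q$. The right-hand sides tend to zero uniformly on a fixed neighborhood of $f_*$. The contraction principle gives a unique solution.
\end{proof}

\section{Invariant curves and the channel}

\subsection{Three invariant curves}
Let $L_\zeta^{-1}$ be the inverse branch of $L$ that sends $c$ to $\zeta$. Fix $t_0>0$ so small that, for $f\in\sN$, the parts of $R_f(\eta^\pm)$ of potential at most $t_0$ lie in a disc about $c$ much smaller than the disc of radius $\delta$. We shrink $\sU$ as needed below. For $f\in\sC_d\cap\sU$ and each sign, put
\[y=e_f(t_0+2\pi i\epsilon^\pm),\qquad\omega_0=\beta_f\big([t_0+2\pi i\epsilon^\pm,\,dt_0]\big),\qquad\omega_1=\beta_f\big([dt_0,\,d^6t_0]\big).\]
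The point $y=y^\pm$ lies on $R_f(\eta^\pm)$. The path $\omega_0$ runs from $L_\zeta^{-1}(y)$ to $h(y)$, and $\omega_1$ runs from $h(y)$ to $\mu h(y)$.

For $f_*$, the same recipe works with the B\"ottcher coordinate of $V$ and the internal rays landing at the points $z_n$. It gives a point $y^0\in V$ near $c$ and paths $\omega_0,\omega_1$ in $L^{-1}(V)$. After small adjustments of the endpoints, these data persist for $f$ near $f_*$, with $V$ replaced by the perturbed immediate basin $V_f$. The logarithm increases by $\log\mu$ along each of the three paths $\omega_1$. For the third one this holds because the internal and external rays at $\xi$ are disjoint.

In each of the three cases, concatenate
\[\omega=\omega_0\cdot\omega_1\cdot(\mu\omega_1)\cdots(\mu^{n-1}\omega_1).\]
This path runs from $L_\zeta^{-1}(y)$ to $\mu^nh(y)$. It stays a definite distance from $\zeta$, while the critical values of $\mu^nh$ lie within $O(1/|\lambda|)$ of $\zeta$. Let $\ell$ be its lift under $\mu^nh$ that ends at $y$. Then $f^{5n+1}$ maps the initial point $y'$ of this lift to $y$. We call this lift the \emph{first segment}, and we prolong $\ell$ backwards by successive lifts under $f^{5n+1}$.

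This gives two curves $\ell^\pm\subseteq\C\setminus K_f$ and, for $f$ near $f_*$, a curve $\ell^0\subseteq V_f$. We prolong $\ell^0$ only when $c_1,\dots,c_{k-1}$ are not attracted into $V_f$.

By \eqref{eq:estimate}, the ratio $q/Z^k$ is close to $1$ along the first segment, and $F/Z^k$ is close to $1$ at $y'$. So, for a continuous branch of $\log Z$ on the first segment,
\[\log Z(y)-k\log Z(y')\quad\text{is close to}\quad 2\pi i\,a\quad\text{for some }a\in\Z.\]
The class of $a$ modulo $k-1$ does not depend on the branch. We call it the \emph{type} of $\ell$. It is locally constant in $(f,\lambda)$, and multiplying $\lambda$ by $e^{2\pi i/(k-1)}$ lowers it by one. Thus $\ell$ has type $0$ for exactly one choice of $\lambda$.

We say that a sequence $(f_n,\lambda_n)$ \emph{has limit} $(Q,\kappa)$ if $f_n\to f\in\sN$, the models converge to $Q\in\sC_k$, and $\kappa=\kappa_f$. Here $n$ may run through a subsequence. From now on, sets in the dynamical plane are usually viewed in the coordinate $Z$.

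\begin{lemma}\label{lem:converge}
Each curve $\ell$ has a parametrization by $(-\infty,s_n]$, continuous in $f$, with $F(\ell(s))=\ell(s+1)$ and $s_n\to\infty$, for which the following holds. If $(f_n,\lambda_n)$ has limit $(Q,\kappa)$ and $\ell$ has type $0$, then $\ell\to\rho_{Q,\kappa}$ uniformly on $[s_0,s_n]$ in the spherical metric, for every $s_0\in\R$.
\end{lemma}

\begin{proof}
Put $\Lambda=n\log\mu/(k-1)$, so that $\log\lambda=\Lambda+O(1)$ for a suitable branch. Parametrize $\omega$ by $t\in[0,n]$, giving its pieces equal time. Then $\log(\omega(t)-\zeta)=t\log\mu+O(1)$. Since $q/Z^k$ is close to $1$, some branch of $\log Z$ on the first segment satisfies
\[k\log Z=\Lambda+t\log\mu+O(1).\]
As $t$ runs over $[0,n]$, the quantity $(\Lambda+t\log\mu)/k$ runs from $\Lambda/k$ to $\Lambda$. Let $s_n=\log_k|\Lambda|$, and reparametrize by $s\in[s_n-1,s_n]$ so that this quantity equals $k^s\kappa_{f_n}$. Extend the parametrization by the dynamics.

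For this branch the integer $a$ is bounded. The type is $0$, so a bounded change of branch makes $a=0$. Let $\phi$ be the B\"ottcher coordinate of the model of $(f_n,\lambda_n)$, which is defined outside a fixed disc. As long as $\ell$ stays outside that disc, put
\[E(s)=\log\phi(\ell(s))-k^s\kappa_{f_n}.\]
Then $E$ is bounded on the first segment. By \eqref{eq:estimate} and $a=0$,
\[E(s+1)=kE(s)+O\big(|\ell(s+1)|/|\lambda|\big),\qquad s\leq s_n-1.\]
The error term is always bounded, and it is $O(|\lambda|^{1/k-1})$ for $s\leq s_n-2$. Hence $E(s)=O(k^{s-s_n})+o(1)$. This proves the assertion for large $s_0$. The general case follows by pulling back, since $F\to Q$ and the tilted ray contains no critical value of $Q$.
\end{proof}

\begin{lemma}\label{lem:type}
For $n$ large and $f\in\sC_d$ in a fixed small neighborhood of $f_*$, the curves $\ell^+,\ell^0,\ell^-$ have the same type.
\end{lemma}

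\begin{proof}
We compare $\ell^+$ with $\ell^0$; the other case is symmetric. For $f_*$, join $y^+$ to $y^0$ by an arc $\alpha$ near $c$ that starts along an equipotential and has its interior in $S$. For nearby $f$, adjust its endpoints. Let $\Omega_n$ be the closed curve formed by $L_\zeta^{-1}(\alpha)$, $\mu^nh(\alpha)$ and the two paths $\omega$.\vspace{5pt}

{\bf Claim.} \emph{The curve $\Omega_n$ has winding number zero about $\zeta$.}

\begin{proof}[Proof of the claim]
First let $f=f_*$. Transport $\Omega_n$ to the dynamical plane by $u\mapsto L(\mu^{-n}u)$, which is injective on a disc containing $\Omega_n$ and $\zeta$. The point $\zeta$ goes to $z_n$. Let $S_n$ be the sector at $z_n$ that contains $V$. It runs counterclockwise from the ray of angle $\theta+d^{-5n}\epsilon^+$.

The images of $L_\zeta^{-1}(\alpha)$ and of the internal path lie in $\ov{S_n}$. The image of the external path is homotopic, in the basin of infinity, to a piece of this boundary ray followed by a short equipotential arc ending on $R_{f_*}(\theta)$. The arc $f_*(\alpha)$ leaves $R_{f_*}(\theta)$ counterclockwise along the same equipotential and does not meet the closed ray again. Both boundary rays of $S_n$ converge to $R_{f_*}(\theta)$. So, for large $n$, cancelling any backtracking on the equipotential leaves a closed curve in $\ov{S_n}\setminus\{z_n\}$. Such a curve does not wind around $z_n$.

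For each fixed large $n$ the claim is open in $f$. The cycle $\Omega_{n+1}-\Omega_n$ equals $\mu^n$ times a cycle in $\C^*$ that does not depend on $n$. That cycle has winding number zero about $0$ for $f_*$, hence for all nearby $f$. So one neighborhood works for all large $n$.
\end{proof}

By the claim, $\Omega_n$ lifts under $\mu^nh$ to a closed curve on which $\log Z$ is single valued. The lift consists of $\alpha$, the two first segments, and an arc $\alpha'$ with $F\circ\alpha'=\alpha$. The function $\log Z(\alpha(t))-k\log Z(\alpha'(t))$ is continuous and stays close to $2\pi i\Z$. Its values at the two ends give the two types.
\end{proof}

\subsection{The channel}
Fix $T>0$, to be specified in Section 7. Suppose that $\ell^+$ and $\ell^-$ have type $0$. Let $C_f$ be the closed curve formed by
\begin{itemize}
\item the arcs $\ell^\pm([-T,s_n])$;
\item the equipotential arc running counterclockwise from $y^+$ to $y^-$;
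\item the straight \emph{short segment} from $\ell^+(-T)$ to $\ell^-(-T)$.
\end{itemize}
It varies continuously with $f$ and can meet $K_f$ only on the short segment. The \emph{channel} $\Sigma_f$ is the set of points of $K_f\setminus C_f$ at which the winding number of $C_f$ differs from its winding numbers at the critical points of the model.

\begin{lemma}\label{lem:channel}
Let $(f_n,\lambda_n)$ have limit $(Q,\kappa)$, with $f_n\in\sC_d$ and $\ell^\pm$ of type $0$. Write $\rho=\rho_{Q,\kappa}$, and let $Z_n\in K_{f_n}$ converge to $Z\in\C$.
\begin{enumerate}
\item If $Z_n\in\Sigma_{f_n}$ for all $n$, then $Z\in\rho([-T,\infty))$.
\item If $Z=\rho(s)$ with $s>-T$, then for large $n$ we have $Z_n\in\Sigma_{f_n}$ if and only if $F(Z_n)\in\Sigma_{f_n}$.
\item If $f_n\to f_*$ and $\ell^0$ is prolonged, then $\ell^0([-T+1,s_n])\subseteq\Sigma_{f_n}$ for large $n$.
\end{enumerate}
\end{lemma}

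\begin{proof}
(1) By Lemma \ref{lem:converge}, the curves $C_{f_n}$ accumulate in $\C$ only on the arc $\rho([-T,\infty))$. The complement of this arc is connected and contains the critical points of $Q$.

(2) Take a small disc $B$ about $Z$. For large $n$, the map $F$ is injective on $B$. It carries the parts of $\ell^\pm$ in $B$ onto the parts of $\ell^\pm$ in $F(B)$, and no other part of $C_{f_n}$ meets these sets. A difference of winding numbers is an intersection number, so $F$ preserves such differences on $B$. Now compare $Z_n$ with a point $Z'\in B$ for which neither $Z'$ nor $Q(Z')$ lies on $\rho$.

(3) In the coordinate $z$, the curves $C_{f_n}$ converge to the boundary of $S$ truncated at potential $t_0$. So the winding number at $y^0$ is $\pm1$. By Lemmas \ref{lem:converge} and \ref{lem:type}, the arc $\ell^0([-T+1,s_n])$ avoids the short segment. Hence the winding number is $\pm1$ along this whole arc.

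Let $\tilde y\neq y^0$ be another point near $c$ with $f_n(\tilde y)=f_n(y^0)$. It lies outside $\ov S$, so its winding number is $0$. The lift $\tilde\ell$ of $f_n\circ\ell^0$ through $\tilde y$ lies in $K_{f_n}$. For a fixed large $s$, the arc $\tilde\ell([s,s_n])$ avoids the short segment. Every limit of $\tilde\ell(s)$ is a preimage of $\rho(s+1)$ under $Q$ other than $\rho(s)$, and so it is not on $\rho$. As in (1), the winding number at the critical points is therefore $0$.
\end{proof}

\section{Construction of the loops}

Let $n$ be large. Choose $\lambda$ near $f_*$ so that $\ell^0$ has type $0$ for $\iota_n(Z^k)$. Since $\sB$ is connected, $\ell^0$ then has type $0$ on all of $\iota_n(\sB)$. All critical points of $\iota_n(Z^k)$ are periodic. Let $\sW_n$ be the bounded hyperbolic component containing it.

Fix $i\in\{0,1\}$. For $b$ near $b_i$, let $Q_{i,b}\in\sP_k$ be the conjugate of $b\,p_i$ close to $Q_i$. The return map of $\iota_n(Q_{i,b}+\varepsilon)$ converges to $Q_{i,b}+\varepsilon$, and the critical points of $Q_{i,b}$ are critical for it with the same multiplicities. By the implicit function theorem there is a holomorphic choice $\varepsilon=\varepsilon_n(b)\to0$ for which this return map $F_b$ satisfies the critical relation of $Q_{i,b}$ exactly. For $i=0$ we take $\varepsilon=0$.

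Consider the equations $F_b(Z)=Z$ and $F_b'(Z)=\nu$ in the unknowns $(b,Z)$. In the limit $n\to\infty$, their Jacobian at the parabolic solution is a nonzero multiple of $p_i(x_i)p_i''(x_i)$, which does not vanish. So they have a holomorphic solution for $|\nu-1|\leq\varepsilon_0$, with $\varepsilon_0$ independent of $n$. Write $g_i(\nu)\in\sP_d$ for the corresponding polynomial, and put $g_{i,n}=g_i(1)$.

\begin{lemma}\label{lem:inner}
If $1-\varepsilon_0\leq\nu<1$, then $g_i(\nu)\in\sW_n$.
\end{lemma}

\begin{proof}
The new attracting cycle attracts a critical point, hence all of $c_1,\dots,c_{k-1}$. So these maps are hyperbolic and lie in one component. By Lemma \ref{lem:basin}, the model of $g_i(1-\varepsilon_0)$ converges to a point of $\sH_k$. Join that point to $Z^k$ by a path in $\sH_k$. For large $n$, the image under $\iota_n$ of a neighborhood of this path consists of hyperbolic maps.
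\end{proof}

Let $G$ be the return map of $g=g_{i,n}$, and let $D$ be its immediate parabolic basin. By Lemma \ref{lem:basin}, $D$ contains all critical points of the model. Fix one of them, $Z_1$. By Lemma \ref{lem:converge}, a fundamental segment of $\ell^0$ lies in the repelling petal of $G$. So $\ell^0=\Psi_G\circ\gamma^0$, where $\gamma^0(s+1)=\gamma^0(s)+1$ and $\gamma^0$ is close to $\gamma_{Q_i,\kappa_{f_*}}$. Inside the image of $\gamma^0$ choose a simple curve $\gamma$ with $\gamma(s+1)=\gamma(s)+1$. Then $\Psi_G(\gamma)\subseteq V_g$. For large $s$ put
\begin{equation}\label{eq:path}
\tau(s)=\Phi_G(Z_1)-\gamma(-s),\qquad f_s=g_i\big(\exp(2\pi i/\tau(s))\big).
\end{equation}
This path converges to $g$ as $s\to+\infty$.

\begin{lemma}\label{lem:outer}
For all large $s$ we have $f_s\in\sH_d$.
\end{lemma}

\begin{proof}
It suffices to consider sequences $s_j\to\infty$ with integers $m_j$ such that $m_j-s_j\to u\in\R$. Then $m_j-\tau(s_j)\to\sigma:=\gamma(u)-\Phi_G(Z_1)$. The curve $\gamma-\sigma$ contains $\Phi_G(Z_1)+\Z$. So the graph
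\[\Theta=D\cap\Phi_G^{-1}(\gamma-\sigma)\]
contains all critical points of $G$ in $D$ and their forward orbits.

This graph is connected. Indeed, choose an attracting petal $\Pi$ that meets $\Theta$ in a single crosscut, and let $D_m$ be the component of $G^{-m}(\Pi)$ containing $\Pi$. All critical values of the branched covering $G^m:D_m\to\Pi$ lie on that crosscut. Hence $\Theta\cap D_m$ is connected, and the domains $D_m$ exhaust $D$.

Take a continuum in $\Theta$ containing the critical points and $G(Z_1)$, and let $B$ be a small connected neighborhood of it. The map $\Psi_G(\Phi_G+\sigma)$ sends $B$ into a compact subset of $V_g$. By Theorem \ref{thm:implosion}(3), for large $j$ the set $B$ lies in one Fatou domain of $f_{s_j}$, which eventually maps to $V_{f_{s_j}}$. This domain contains $Z_1$ and its image under the return map. So it is periodic, and it equals $V_{f_{s_j}}$. Thus $V_{f_{s_j}}$ contains every critical point.
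\end{proof}

Lemmas \ref{lem:inner} and \ref{lem:outer} show that $g_{0,n},g_{1,n}\in\partial\sH_d\cap\partial\sW_n$. In particular $\sW_n\subseteq\sM_d$. We define the loop $\Gamma_n$ as follows.
\begin{enumerate}
\item Follow the path \eqref{eq:path} for $i=1$ to $g_{1,n}$, and enter $\sW_n$ along $g_1(\nu)$ with $\nu<1$.
\item Move inside $\sW_n$ to the arc $g_0(\nu)$ with $\nu<1$, and follow it to $g_{0,n}$.
\item Return to $\sH_d$ along the path \eqref{eq:path} for $i=0$, and close up inside $\sH_d$.
\end{enumerate}

\section{The loops are independent}

\subsection{Choice of constants}
Choose $H$ so that $|\im\gamma_{Q_1,\kappa}|<H-1$ for all $\kappa\in\mathcal K$, and let
\[Y=\{w:|\re w+N|\leq2,\ |\im w|\leq H\}.\]
The map $\Psi_Q$ is injective far to the left, and the remaining part of a tilted ray stays away from the parabolic point. So we can fix $N$ such that, for all $\kappa\in\mathcal K$ and all parabolic $Q$ near $Q_1$,
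\begin{equation}\label{eq:inject}
w\in Y\text{ and }\Psi_Q(w)=\rho_{Q,\kappa}(s)\quad\Longrightarrow\quad w=\gamma_{Q,\kappa}(s).
\end{equation}
Next fix $T$ so that $s>-T+2$ whenever $\kappa\in\mathcal K$ and $\gamma_{Q_1,\kappa}(s)$ is within distance $1$ of $Y$. We apply Theorem \ref{thm:implosion} to $Q_1$, with this $Y$ and with $X$ a compact neighborhood of the critical points.

For $r>0$, let $\sO_n$ be the set of $f\in\sM_d\cap\sU$ for which some choice of $\lambda$ gives both curves $\ell^\pm$ type $0$ and gives a model $Q_f$ with $\|Q_f-Q_1\|<3r$. This choice of $\lambda$ is unique and continuous in $f$. The set $\sO_n$ is open in $\sM_d$. By \eqref{eq:near}, its subset $\{\|Q_f-Q_1\|\leq r\}$ is compact for large $n$.

Take $r$ so small that $\|Q_0-Q_1\|>3r$ and that Theorem \ref{thm:implosion}, Proposition \ref{pro:isolated} and \eqref{eq:inject} apply on the closed ball of radius $3r$. We also require the following for all large $n$. If $f\in\sO_n$ has a return map $F$ with an open gate, $w\in Y$ and $\Psi_F(w)\in K_f$, then
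\begin{enumerate}
\item[(a)] neither $\Psi_F(w)$ nor a critical point of $Q_f$ lies on the short segment;
\item[(b)] if $\Psi_F(w)\in\Sigma_f$, then $|\im w|<H$;
\item[(c)] if $w+1\in Y$, then $\Psi_F(w)\in\Sigma_f$ if and only if $F(\Psi_F(w))\in\Sigma_f$.
\end{enumerate}
These hold for small $r$. Otherwise there would be a sequence of counterexamples with limit $(Q_1,\kappa)$, contradicting Lemmas \ref{lem:converge} and \ref{lem:channel}(1),(2), together with \eqref{eq:inject} and the choice of $H$ and $T$.

\subsection{Passing through the channel}
Let $\sV_n$ be the set of $f\in\sO_n$ whose return map $F$ has an open gate and has the following property. For each critical point $Z$ of $Q_f$ there is an integer $m$ with
\begin{equation}\label{eq:pass}
w=\Phi_F(Z)+m-\tau_F\in Y\qquad\text{and}\qquad F^m(Z)=\Psi_F(w)\in\Sigma_f.
\end{equation}

\begin{lemma}\label{lem:clopen}
The set $\sV_n$ is open in $\sM_d$. Every boundary point of $\sV_n$ in $\sO_n$ has a parabolic return map.
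\end{lemma}

\begin{proof}
By (b) and (c), we may take $w$ in \eqref{eq:pass} in the interior of $Y$. Critical orbits lie in $K_f$, so by (a) the points $Z$ and $F^m(Z)$ avoid $C_f$. Their winding numbers are therefore locally constant in $f$. This proves openness.

On $\sV_n$, the imaginary part of $\tau_F$ is bounded independently of $n$, while $|\tau_F|$ is large because $r$ is small. So a limit in $\sO_n$ that is not parabolic still has an open gate. The integers $m$ then stay bounded, and \eqref{eq:pass} passes to the limit by the same local constancy.
\end{proof}

\begin{lemma}\label{lem:crossing}
For large $n$ we have $g_{1,n}\in\sO_n$ and $g_{0,n}\notin\sO_n$. The loop $\Gamma_n$ lies in $\sV_n$ just before it reaches $g_{1,n}$, and outside $\sV_n$ just after.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:type}, the curves $\ell^\pm$ have type $0$ for $g_{i,n}$, and the model of $g_{i,n}$ tends to $Q_i$. This proves the first assertion.

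Along the path \eqref{eq:path}, the points $\Phi_F(Z)+m-\tau_F$ approach $\gamma\subseteq\gamma^0$, and we may choose $m$ so that they lie in $Y$. Then $F^m(Z)$ approaches the arc $\ell^0([-T+1,s_n])$ of $g_{1,n}$. By Lemma \ref{lem:channel}(3) and continuity of $C_f$, we get $F^m(Z)\in\Sigma_f$. On the other side of $g_{1,n}$, the two fixed points have multipliers $\nu$ and $1+(1-\nu)(1+o(1))$ with $\nu<1$, so the gate is not open.
\end{proof}

\begin{proposition}\label{pro:access}
The following holds for large $n$. If a path in $\sV_n$ converges to a point $g\in\sO_n\setminus\sV_n$, then $\|Q_g-Q_1\|<r$.
\end{proposition}

\begin{proof}
Suppose that this fails for infinitely many $n$. By \eqref{eq:near} and Lemma \ref{lem:clopen}, a subsequence of the endpoints has limit $(Q,\kappa)$, where $Q$ is parabolic, $r\leq\|Q-Q_1\|\leq3r$ and $\kappa\in\mathcal K$.

Along each path $\re\tau_F\to+\infty$. Choose a subpath on which $f$ and $Q_f$ are within $1/n$ of their final values, and an integer $m_n$ such that the real part of $m_n-\tau_F$ runs from $n$ to $-n$ on it. The curves traced by $m_n-\tau_F$ lie in a fixed horizontal strip. Compactify the strip by its two ends. A subsequence of the curves converges to a continuum $A\cup\{\pm\infty\}$ with $A\subseteq\C$.

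Let $\sigma\in A$ and let $Z$ be a critical point of $Q$. Pass to the limit in \eqref{eq:pass}, using Lemma \ref{lem:channel}(1) and \eqref{eq:inject}. We find that an integer translate of $\Phi_Q(Z)+\sigma$ lies on $\gamma_{Q,\kappa}$. Hence
\[A\subseteq\gamma_{Q,\kappa}-\Phi_Q(Z).\]
The right-hand side is a simple arc joining the two ends, so equality holds. This is true for every critical point $Z$, which contradicts Proposition \ref{pro:isolated}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Consider only large $n$ with $5n+1$ prime. There are infinitely many of them by Dirichlet's theorem. The only non-hyperbolic maps on $\Gamma_n$ are $g_{0,n}$ and $g_{1,n}$. Each has a single parabolic cycle, since it has only one grand orbit of critical points besides $c_0$. The period of this cycle divides $5n+1$. It is not $1$, because the cycle passes close to $c$. So the period is $5n+1$.

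Suppose that a finite sum $\sum a_n\Gamma_n$ is null-homologous in $\sM_d$. Then there are a compact oriented surface $\mathcal S$ and a continuous map $\Xi:\mathcal S\to\sM_d$ whose boundary consists of $|a_n|$ copies of each $\Gamma_n$, oriented according to the sign of $a_n$. Fix $n$ and put
\[\Omega=\Xi^{-1}(\sV_n),\qquad E=\operatorname{Fr}\Omega\cap\Xi^{-1}(\sO_n),\]
where $\operatorname{Fr}\Omega$ is the frontier of the open set $\Omega$ in $\mathcal S$.

The surface is locally path connected, so the points accessible by paths from $\Omega$ are dense in $\operatorname{Fr}\Omega$. By Proposition \ref{pro:access}, the image $\Xi(E)$ lies in the compact subset $\{\|Q_f-Q_1\|\leq r\}$ of $\sO_n$. Therefore $E$ is both closed and open in $\operatorname{Fr}\Omega$.

Choose a continuous function $\chi:\mathcal S\to[0,1]$ that equals $1$ on $E$ and $0$ on $\operatorname{Fr}\Omega\setminus E$. Let $\tilde\chi$ equal $\chi$ on $\Omega$ and $0$ elsewhere. Then $\tilde\chi$ is continuous off $E$, and $\exp(2\pi i\tilde\chi)$ is continuous on all of $\mathcal S$. So the total degree of $\exp(2\pi i\tilde\chi)$ on $\partial\mathcal S$ is zero.

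By Lemma \ref{lem:clopen}, every map in $\Xi(E)$ has a parabolic cycle of period dividing $5n+1$. Together with Lemma \ref{lem:crossing}, this shows that $E$ meets $\partial\mathcal S$ exactly at the passages of the copies of $\Gamma_n$ through $g_{1,n}$. At each passage, $\tilde\chi$ jumps from $1$ to $0$ in the direction of $\Gamma_n$. The total degree is thus $a_n$, and so $a_n=0$. This proves Theorem B, and Theorem A follows.
\end{proof}

\begin{thebibliography}{DH2}

\bibitem[BH]{BH} B. Branner and J. H. Hubbard, \emph{The iteration of cubic polynomials I}, Acta Math. 160 (1988), 143--206.

\bibitem[BE]{BE} X. Buff and A. Epstein, \emph{From local to global analytic conjugacies}, Ergodic Theory Dynam. Systems 27 (2007), 1073--1094.

\bibitem[Do]{Do} A. Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49 (1994), 91--138.

\bibitem[DH1]{DH1} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--85.

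\bibitem[DH2]{DH2} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

\bibitem[DO]{DO} D. Drasin and Y. Okuyama, \emph{Singularities of Schr\"oder maps and unhyperbolicity of rational functions}, arXiv:0704.3309.

\bibitem[GZ]{GZ} Y. Gao and J. Zeng, \emph{Polynomials in molecules}, arXiv:2601.18605.

\bibitem[GM]{GM} L. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps II}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 51--98.

\bibitem[HS]{HS} J. H. Hubbard and D. Schleicher, \emph{Multicorns are not path connected}, arXiv:1209.1753.

\bibitem[IM]{IM} H. Inou and S. Mukherjee, \emph{Non-landing parameter rays of the multicorns}, Invent. Math. 204 (2016), 869--893.

\bibitem[KN]{KN} Y. Komori and S. Nakane, \emph{Landing property of stretching rays for real cubic polynomials}, Conform. Geom. Dyn. 8 (2004), 87--114.

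\bibitem[La]{La} P. Lavaurs, \emph{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}, Thesis, Universit\'e de Paris-Sud, 1989.

\bibitem[LSS]{LSS} G. Levin, W. Shen and S. van Strien, \emph{Transversality for critical relations of families of rational maps: an elementary proof}, arXiv:1702.02582.

\bibitem[Lu]{Lu} Y. Luo, \emph{On geometrically finite degenerations I: boundaries of main hyperbolic components}, J. Eur. Math. Soc. 26 (2024).

\bibitem[LP]{LP} Y. Luo and I. Park, \emph{Polynomials with core entropy zero}, arXiv:2205.13704.

\bibitem[Mc]{Mc} C. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000, 1--17.

\bibitem[Mi1]{Mi1} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Mi2]{Mi2} J. Milnor, \emph{Hyperbolic components}, with an appendix by A. Poirier, Contemp. Math. 573 (2012), 183--232.

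\bibitem[Po]{Po} A. Poirier, \emph{Hubbard trees}, Fund. Math. 208 (2010), 193--248.

\bibitem[Sh]{Sh} M. Shishikura, \emph{Bifurcation of parabolic fixed points}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000, 325--363.

\bibitem[Wa]{Wa} Y. Wang, \emph{Local connectivity of the filled Julia set bundle over the Mandelbrot set}, arXiv:2610.11793.

\end{thebibliography}

\end{document}
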